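\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint,enumerate}
\usepackage[inner=2.5cm,outer=2.5cm,bottom=3.5cm,top=3.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Grid}{\mathcal{G}_h}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Sh}{\mathcal{S}_h}
\newcommand{\Ch}{\mathcal{C}_h}
\newcommand{\II}{\mathcal{I}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\tilde\rho}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\sA}{\mathsf{A}}
\DeclareMathOperator{\osc}{osc}
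\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Optimal rates for finite differences for the $p$-Laplacian]{Optimal convergence rates of finite difference schemes for the fractional and the classical $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain rates of convergence for explicit monotone finite difference schemes for the parabolic fractional $p$-Laplace equation and its local counterpart. The results hold for all $p>2$, all $s\in(0,1]$ and in every dimension. The data are bounded and $a$-H\"older continuous, and nothing is assumed about the solution.

If $p(1-s)\geq1$, the error of the scheme of del Teso, Medina and Ochoa is $O(h^a)$ in $L^q_{\rm loc}$ for every finite $q$, and $O(h^a|\log h|)$ in the maximum norm. If $p(1-s)<1$, which includes the classical $p$-Laplacian, the same bounds hold once a correction with a stencil of fixed size is added, and the corrected scheme is still monotone. No method based on the nodal values of the data can do better than $h^a$. For $a<1$, apart from one borderline exponent, we also remove the logarithm under mild conditions on the source and the time step.
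\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $p>2$, $s\in(0,1)$ and $J_p(\xi):=|\xi|^{p-2}\xi$. The fractional $p$-Laplacian, taken without normalizing constant, and the classical $p$-Laplacian are
\[
-(-\Delta)^s_p\phi(x):=P.V.\int_{\R^d}J_p(\phi(x+z)-\phi(x))\frac{\dd z}{|z|^{d+sp}},\qquad \Delta_p\phi:=\Div(|\nabla\phi|^{p-2}\nabla\phi).
\]
We write $\LL$ for the first operator if $s<1$ and for the second if $s=1$, and we consider the Cauchy problem
\begin{equation}\label{P}
\partial_tu=\LL u+f(x)\quad\text{in }\R^d\times(0,T),\qquad u(\cdot,0)=u_0.
\end{equation}

The purpose of this paper is to find out how fast monotone finite difference schemes converge to the solution of \eqref{P}. Consistency errors on smooth functions do not settle this, because the equation degenerates where the gradient vanishes and its solutions need not be smooth. We show that the error can nevertheless be made comparable to the oscillation of the data over one cell of the grid. For Lipschitz data this means first order convergence.

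\subsection{The results and their relation to earlier work}
Asymptotic mean value formulas for $\Delta_p$ were found by Bucur and Squassina \cite{BuSq} and by del Teso and Lindgren \cite{dTL1}. The latter authors turned them into monotone schemes for the elliptic and the parabolic problem \cite{dTL2,dTL3}. Del Teso, Medina and Ochoa \cite{dTMO} computed the orders of these expansions, introduced higher-order expansions and discretizations for $s<1$, and proved that a subsequence of their explicit scheme converges to a viscosity solution of \eqref{P}. These convergence proofs rest on compactness and give no rate.

Error bounds for monotone schemes are available for convex equations \cite{Kr,BaJa,ChJa} and for uniformly elliptic or parabolic ones \cite{CaSo,Tu}. Problem \eqref{P} belongs to neither class. Moreover, for degenerate second order equations with Lipschitz data, that theory gives at most the order $1/2$. Finite element methods for the $p$-Laplacian have a well developed error analysis in $L^2$ and in energy quasi-norms \cite{BaLi,DER,BDSW,ChPa}; see \cite{BLN} for the stationary fractional problem. Rates for nonlocal discretizations were proved for a fixed bounded kernel in \cite{HFE}, and in $L^2$ for a shrinking kernel in \cite{WFT}, where $p\geq3$ and the solution must be smooth enough for a Taylor expansion. We know of no maximum norm estimate of optimal or nearly optimal order for \eqref{P}.

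Let $h$ be the mesh size and let the data be $a$-H\"older continuous. We prove the following.
\begin{enumerate}[$\bullet$]
\item If $p(1-s)\geq1$, the scheme of \cite{dTMO} converges with order $h^a$ in an exponential Orlicz norm, and with order $h^a|\log h|$ uniformly. Up to the value of its constant, the stability condition is that of \cite{dTMO}.
\item If $p(1-s)<1$, the schemes of \cite{dTMO} and \cite{dTL3} satisfy the same bounds with the exponent $a/(2-p(1-s))\geq a/2$.
\item In this second range we construct a monotone, conservative scheme that recovers the order $h^a$. For $s=1$ its stencil has a fixed number of nodes, whereas for $d\geq2$ the stencils in \cite{Ob,dTL2,dTL3} grow as $h\to0$.
\item The order $h^a$ is optimal, and in most cases it holds in the maximum norm with no logarithm (Theorem \ref{thm:nolog}).
\end{enumerate}

The main idea is that the square of the difference of two translates of $u$ dissipates at a rate which measures how far $u$ is from being affine. The consistency error is in divergence form and vanishes on affine functions. When it is tested against an exponential of the error, it is therefore absorbed by this dissipation together with that of the scheme.

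Several ingredients have antecedents. The dissipation is a nonlocal form of Bernstein's identity. Pairing it with a weight is the basis of Evans' adjoint method \cite{Ev}, and entropy and Fisher information bounds have recently given logarithmic rates in the vanishing viscosity limit of Hamilton--Jacobi equations \cite{ChDa,Qi}. The function $\varphi$ of Section \ref{sec:cons} and its Young inequality come from the quasi-norm technique \cite{BaLi,DER}. Lemma \ref{lem:smooth} uses a nonlinear maximum principle in the spirit of \cite{CoVi}.

\subsection*{Notation}
We write $d_z\phi(x):=\phi(x+z)-\phi(x)$ and
\[
\sigma:=p(1-s),\qquad \beta:=sp-a(p-2).
\]
The grid is $\Grid:=h\mathbb Z^d$, with cells $Q_y:=y+\frac h2[-1,1)^d$, and $[x]$ is the node whose cell contains $x$. We set $\langle\phi,\psi\rangle:=h^d\sum_{y\in\Grid}\phi(y)\psi(y)$. The standard radial mollifier supported in $\overline{B_\ell}$ is $\eta_\ell$. The notation $X\lesssim Y$ means $X\leq CY$, and $X\asymp Y$ means $X\lesssim Y\lesssim X$. Unless stated otherwise, the constants $c,C>0$ depend only on $d,p,s,a,T$ and the bound $\Lambda$ on the data.

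\section{Main results}

\subsection{Discretizations}
Let $0<r\leq1/2$ and $0<h\leq r/(4\sqrt d)$. Consider the kernel
\[
k_r(z):=\begin{cases}c_*\,r^{-d-sp}&\text{if }|z|<r,\\ \mathbf 1_{\{s<1\}}|z|^{-d-sp}&\text{if }|z|\geq r,\end{cases}
\qquad
c_*:=\begin{cases}(p+d)/\sigma&\text{if }s<1,\\ 2\big(\int_{B_1}|z_1|^p\dd z\big)^{-1}&\text{if }s=1.\end{cases}
\]
The asymptotic expansion of $\LL$ and its discretization in \cite{dTL1,dTL3,dTMO} are
\[
\mathcal M_r\phi:=\int_{\R^d}J_p(d_z\phi)\,k_r(z)\dd z,\qquad \LL_h\phi:=\sum_{z\in\Grid}J_p(d_z\phi)\,\omega_z,\qquad \omega_z:=h^dk_r(z).
\]
For $s<1$ we also allow the other weights of \cite{dTMO}, namely $\omega_z=\int_{Q_z}|y|^{-d-sp}\dd y$ for $|z|\geq r$.

The grid makes the energy of an affine function slightly anisotropic. Fix a smooth radial cutoff $\chi$, equal to $1$ on $B_2$ and supported in $B_4$. We measure the defect up to the scale $\ell\geq r$ by
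\[
\theta_\ell(\xi):=\frac1{2p}\Big(\int_{\R^d}|z\cdot\xi|^p\chi(z/\ell)\,k_r(z)\dd z-\sum_{z\in\Grid}|z\cdot\xi|^p\chi(z/\ell)\,\omega_z\Big).
\]
If $\sigma<1$, the limit $\theta_\infty:=\lim_{k\to\infty}\theta_{2^kr}$ exists (Lemma \ref{lem:quad}). For $s=1$ it equals $\frac1p|\xi|^p-\frac1{2p}\sum_z|z\cdot\xi|^p\omega_z$.

We restore the missing energy $\theta_\infty$ by distributing it over simplices, favoring those with no edge orthogonal to the gradient. Let $\E_\bz$ be the average over all $\bz=(z_1,\dots,z_d)$ with $z_i\in\Grid\cap B_{r/(8d)}(\frac r2e_i)$, and put $z_0:=0$. Define the vector $\nabla_\bz\phi(x)$ by $z_i\cdot\nabla_\bz\phi(x)=d_{z_i}\phi(x)$ for $i=1,\dots,d$, and set
\[
\psi_\bz(\xi):=\prod_{0\leq i<j\leq d}\Big|\frac{(z_i-z_j)\cdot\xi}{r|\xi|}\Big|^p,\qquad \theta_\bz:=\frac{\psi_\bz}{\E_\bz\psi_\bz}\,\theta_\infty .
\]
The correction $\Ch$ is given by
\begin{equation}\label{Ch}
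\langle\psi,\Ch\phi\rangle=-\E_\bz\,h^d\sum_{y\in\Grid}\nabla_\bz\psi(y)\cdot\nabla\theta_\bz(\nabla_\bz\phi(y))\qquad\text{for all }\psi\in\ell^1(\Grid).
\end{equation}
The value $\Ch\phi(x)$ involves only the nodes in $B_r(x)$. We treat three operators $\Sh$ together:
\begin{equation}\label{AS}\tag{$\mathrm A_{\mathcal S}$}
\begin{array}{lll}
\text{(i)}&\Sh=\LL_h,&\sigma\geq1;\\
\text{(ii)}&\Sh=\LL_h,&\sigma<1\text{ and }h\leq r^{2-\sigma};\\
\text{(iii)}&\Sh=\LL_h+\Ch,&\sigma<1\text{ and }r\geq N_0h.
\end{array}
\end{equation}
Here $N_0=N_0(d,p,s)$ is fixed in Lemma \ref{lem:mono}. In cases (i) and (iii), which together cover all $p>2$ and $s\in(0,1]$, one may take $r\asymp h$. In case (ii) one may take $r\asymp h^{1/(2-\sigma)}$.

\subsection{Error estimates for the Cauchy problem}
We assume that, for some $a\in(0,1]$,
\begin{equation}\label{Adata}\tag{$\mathrm A_{u_0,f}$}
|u_0|,\,|f|\leq\Lambda\qquad\text{and}\qquad|d_zu_0|,\,|d_zf|\leq\Lambda\min\{|z|,1\}^a .
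\end{equation}
We denote by $u$ the weak solution of \eqref{P}, whose definition is recalled in Section \ref{sec:disc}. Let $T/\tau\in\mathbb N$ and $t_j:=j\tau$. The scheme is
\begin{equation}\label{scheme}
U^{j+1}=U^j+\tau(\Sh U^j+f),\qquad U^0=u_0\qquad\text{on }\Grid,
\end{equation}
and we put $U(x,t):=U^j([x])$ for $t\in[t_j,t_{j+1})$. The stability condition is
\begin{equation}\label{CFL}\tag{$\mathrm A_{\mathrm{CFL}}$}
\tau\leq Kr^\beta\quad\text{if }a<\frac{sp}{p-1},\qquad\qquad \tau\leq K\frac{r^a}{|\log r|}\quad\text{if }a\geq\frac{sp}{p-1}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $d\geq1$, $p>2$ and $s\in(0,1]$. There are $K\in(0,1]$ and $C>0$ such that, under \eqref{AS}, \eqref{Adata} and \eqref{CFL}, the scheme \eqref{scheme} is monotone and
\begin{equation}\label{exp}
\int_{B_1(x_0)}\exp\Big(\frac{|U(x,t)-u(x,t)|}{Cr^a}\Big)\dd x\leq C\qquad\text{for all }x_0\in\R^d,\ t\in[0,T].
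\end{equation}
In particular $\|(U-u)(\cdot,t)\|_{L^q(B_1(x_0))}\lesssim q\,r^a$ for $1\leq q<\infty$. Moreover,
\begin{equation}\label{sup}
\|U-u\|_{L^\infty(\R^d\times[0,T])}\leq Cr^a|\log r|.
\end{equation}
\end{theorem}

\begin{remark}[Optimality]
Take $f=0$ and the two data $\pm\operatorname{dist}(x,\Grid)^a$. They vanish on the grid, so any method that uses only nodal values returns the same output for both. The exact solutions $\pm u$ are periodic, and their mean values $\pm ch^a$ are conserved. Hence at each time one of the two errors is at least $ch^a$ in $L^1(B_1)$. If $\beta>0$, scaling shows that $u$ is uniformly close to its mean after a time $O(h^\beta)$, so the lower bound holds at the nodes too. Thus the order $h^a$ obtained in cases (i) and (iii) is optimal. We do not claim that the order $h^{a/(2-\sigma)}$ of case (ii) is.
\end{remark}

The next result gives the optimal order in the maximum norm.

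\begin{theorem}\label{thm:nolog}
Assume \eqref{AS}, \eqref{Adata}, \eqref{CFL} and one of the following:
\begin{enumerate}[\rm(a)]
\item $\beta>0$, $a<1$, and there is $a'\in(a,1]$ such that $f\in C^{0,a'}(\R^d)$ and $\tau\leq r^{a'}$;
\item $\beta<0$.
\end{enumerate}
If $K$ is small enough, then
\[
\|U-u\|_{L^\infty(\R^d\times[0,T])}\leq Cr^a.
\]
In case {\rm(a)}, $K$ and $C$ depend also on $a'$ and $\|f\|_{C^{0,a'}}$.
\end{theorem}

\begin{remark}
If $a<sp/(p-1)$, then $\beta>a$, and the condition on $\tau$ in (a) follows from \eqref{CFL} after decreasing $a'$. For $\Delta_p$ this covers every $a<1$. We do not know whether the logarithm in \eqref{sup} is needed when $\beta=0$, or when $a=1$ and $\beta>0$. The singular range $p<2$ and bounded domains are not treated here.
\end{remark}

\section{Properties of the discretizations}\label{sec:disc}

We first estimate the defect. For a $p$-homogeneous function $\theta$ let $\|\theta\|:=\max_{|\xi|=1}|D^2\theta(\xi)|$. Put $\ell_k:=2^kr$. From now on $\theta:=0$ in cases (i) and (ii), and $\theta:=\theta_\infty$ in case (iii).

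\begin{lemma}\label{lem:quad}
If $\sigma<1$, then $\theta_\infty$ exists and $\|\theta_\infty\|\lesssim hr^{\sigma-1}$. Under \eqref{AS},
\begin{equation}\label{defect}
\|\theta_{\ell_k}-\theta\|\lesssim r\,\ell_k^{\sigma-1}\qquad\text{whenever }\ell_k\leq1.
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu:=\frac12\min\{1,p-2\}$. We claim that
\begin{equation}\label{quad}
\|\theta_r\|\lesssim hr^{\sigma-1},\qquad\|\theta_{2\ell}-\theta_\ell\|\lesssim h\ell^{\sigma-1}(h/\ell)^\nu\quad\text{for }\ell\geq r.
\end{equation}
After scaling to $\ell=1$, the second quantity is the error of the midpoint rule with mesh $\delta=h/\ell$ for $|z\cdot\xi|^{p-2}$ times a fixed smooth function of compact support. (The two choices of weights differ by a factor $1+O(\delta^2)$.) The cells within distance $C\delta$ of $\{z\cdot\xi=0\}$ contribute $O(\delta^{p-1})$. The others contribute $O(\delta^2\int_\delta^Cb^{p-4}\dd b)$. Both are $O(\delta^{1+\nu})$. For $\theta_r$ the cells meeting $\partial B_r$ add $O(\delta)$. This proves \eqref{quad}.

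Now sum over dyadic scales. If $\sigma\geq1$ we get $\|\theta_{\ell_k}\|\lesssim h\ell_k^{\sigma-1}$. If $\sigma<1$ we get $\|\theta_{\ell_k}\|\lesssim hr^{\sigma-1}$ and $\|\theta_\infty-\theta_{\ell_k}\|\lesssim h\ell_k^{\sigma-1}$. In case (ii) it remains to note that $hr^{\sigma-1}\leq r\leq r\ell_k^{\sigma-1}$.
\end{proof}

\begin{lemma}\label{lem:mono}
There is $N_0$ such that, under \eqref{AS}, any two bounded grid functions $\phi,\psi$ satisfy
\begin{equation}\label{lin}
\Sh\phi(y)-\Sh\psi(y)=\sum_{z\in\Grid}A(y,y+z)\,d_z(\phi-\psi)(y),
\end{equation}
where $A$ is symmetric and $A(y,y+z)\asymp\omega_z(|d_z\phi(y)|+|d_z\psi(y)|)^{p-2}$.
\end{lemma}

\begin{proof}
For $z\neq0$, the derivative of $\LL_h\phi(y)$ with respect to $\phi(y+z)$ is $(p-1)\omega_z|d_z\phi(y)|^{p-2}$. We compare it with that of $\Ch$. The simplices have edges shorter than $r$, and $|\nabla_\bz\phi|\lesssim r^{-1}\sum_i|d_{z_i}\phi|$. As $r/h\to\infty$, the function $\E_\bz\psi_\bz$ converges uniformly on the unit sphere to a positive continuous function. It is therefore bounded below if $N_0$ is large. Since $\psi_\bz$ contains a $p$-th power for every edge,
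\begin{equation}\label{edge}
|D^2\theta_\bz(\xi)|\lesssim\|\theta_\infty\|\,r^{2-p}\,|(z_i-z_j)\cdot\xi|^{p-2}\qquad\text{for all }i\neq j.
\end{equation}
A given $z$ is an edge of a fraction $O((h/r)^d)$ of the simplices. By \eqref{Ch} and Lemma \ref{lem:quad}, the Jacobian matrix of $\Ch$ is symmetric and
\[
\Big|\frac{\partial\,\Ch\phi(y)}{\partial\phi(y+z)}\Big|\lesssim hr^{\sigma-1}r^{-p}(h/r)^d\,\mathbf 1_{\{|z|<r\}}|d_z\phi(y)|^{p-2}\lesssim\frac hr\,\omega_z|d_z\phi(y)|^{p-2}.
\]
Hence, for large $N_0$, the off-diagonal derivatives of $\Sh$ are comparable to $\omega_z|d_z\phi|^{p-2}$. The operator $\Sh$ is invariant under adding constants, so \eqref{lin} follows by integration along the segment from $\psi$ to $\phi$.
\end{proof}

A direct computation shows that \eqref{CFL} implies $\tau\lesssim\min\{r^a,r^\beta\}$ and
\begin{equation}\label{cfl2}
\tau\int\min\{|z|+r,1\}^{a(p-1)}k_r(z)\dd z\lesssim Kr^a,\qquad \tau\sum_z\omega_z\min\{|z|+r,1\}^{a(p-2)}\lesssim K.
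\end{equation}
So for small $K$ the map $\phi\mapsto\phi+\tau\Sh\phi$ is order preserving, and a contraction in $\ell^\infty$, on the functions with $|d_z\phi|\leq(1+T)\Lambda\min\{|z|,1\}^a$. This is the monotonicity asserted in Theorem \ref{thm:main}. Comparing $U^j$ with zero and with its translates gives, by induction,
\begin{equation}\label{stab}
|U^j|\leq(1+t_j)\Lambda,\qquad|d_zU^j|\leq\|d_zu_0\|_\infty+t_j\|d_zf\|_\infty .
\end{equation}

We close this section with the corresponding facts for \eqref{P}. To treat all $s$ at once, put
\[
D_z:=d_z,\quad\dd\mu:=|z|^{-d-sp}\dd z\quad\text{if }s<1;\qquad\quad D_z:=z\cdot\nabla,\quad\dd\mu:=k_r(z)\dd z\quad\text{if }s=1.
\]
For a bounded Lipschitz function $v$, the distribution $\LL v$ is given by
\begin{equation}\label{weak}
\int\phi\,\LL v=-\frac12\iint D_z\phi\,J_p(D_zv)\dd\mu(z)\dd x,\qquad\phi\in W^{1,1}(\R^d).
\end{equation}
For bounded Lipschitz data there is a unique distributional solution of \eqref{P} on $\R^d\times[0,\infty)$ which, on bounded time intervals, is continuous, bounded and Lipschitz in $x$. Two solutions in this class, with bounded sources $f$ and $\bar f$, satisfy
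\begin{equation}\label{contr}
\|u(t)-\bar u(t)\|_\infty\leq\|u_0-\bar u_0\|_\infty+t\|f-\bar f\|_\infty .
\end{equation}
These facts are standard (see \cite{DB,dTL3} for $s=1$ and \cite{MRT,JSU} for $s<1$), but we indicate a direct argument. For \eqref{contr}, test with $\rho=e^{\lambda(u-\bar u)-\zeta}$, where $\zeta=(d+1)\log(1+|x|)$. The integrand has the unfavorable sign only where $\lambda|D_z(u-\bar u)|\leq|D_z\zeta|$. This gives $\frac{\mathrm d}{\mathrm dt}\int\rho\leq(C+\lambda\|f-\bar f\|_\infty)\int\rho$ with $C$ independent of $\lambda$, and we let $\lambda\to\infty$. For existence when $s<1$, solve the ordinary differential equation $\partial_tv=\mathcal M_\delta v+f$ in $C_b(\R^d)$. Its solutions satisfy \eqref{contr} by the maximum principle, so they are uniformly Lipschitz in $x$, and \eqref{weak} passes to the limit $\delta\to0$ by dominated convergence.

For H\"older data, the weak solution is the uniform limit of the solutions with mollified data. By \eqref{contr} it obeys the analogue of \eqref{stab}. Theorem \ref{thm:main} shows that it is also the viscosity solution produced by the scheme in \cite{dTMO}.

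\section{Consistency along nonsmooth solutions}\label{sec:cons}

In this section we assume \eqref{AS}, \eqref{Adata} and \eqref{CFL} with $K\leq1$; no constant depends on $K$. Let $\varpi(b)\leq\Lambda\min\{b,1\}^a$ be a concave modulus of continuity of both $u_0$ and $f$, and set
\begin{equation}\label{eps}
\eps:=r+\tau+\varpi(r)+\tau\int\varpi(|z|+r)^{p-1}k_r(z)\dd z .
\end{equation}
By \eqref{cfl2}, $\eps\lesssim r^a$. The superscripts $+$ and $-$ will denote the larger and the smaller of the two values of a weight at the pair of points under consideration. For $M,b\geq0$ and $\alpha,\alpha'>0$ define
\begin{equation}\label{Idef}
\begin{split}
\varphi(M,b)&:=(M+b)^{p-2}b^2\asymp M^{p-2}b^2+b^p,\\
\II(M;\alpha,\alpha')&:=\alpha^+\varphi\Big(M,\frac{\eps|\alpha-\alpha'|}{\alpha^+}\Big)\asymp\eps^2M^{p-2}\big|\alpha^{1/2}-(\alpha')^{1/2}\big|^2+\eps^p\big|\alpha^{1/p}-(\alpha')^{1/p}\big|^p .
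\end{split}
\end{equation}
Our goal is to build, within distance $C\eps$ of $u$, an approximate subsolution of the scheme in the following weak sense.

\begin{proposition}\label{prop:sub}
There is a function $w$ on $\R^d\times[0,T]$ with
\begin{equation}\label{wb}
|w-u|+r|\nabla w|+\tau|\partial_tw|\lesssim\eps
\end{equation}
and the following property. Let $w^j:=w(\cdot,t_j)$ and $\mathcal R^j:=(w^{j+1}-w^j)/\tau-\Sh w^j-f$. For every positive $\rho\in\ell^1(\Grid)$ such that
\begin{equation}\label{slow}
|d_z\log\rho|\leq(d+2)(1+|z|/r)\qquad\text{for all }z\in\Grid,
\end{equation}
we have
\begin{equation}\label{sub}
\langle\rho,\mathcal R^j\rangle+c\,\eps E_h\leq C\eps^{-1}I_h+C\eps\,n_j\langle\rho,1\rangle .
\end{equation}
Here $n_j:=1+\tau^{-1}e^{-j/2}$,
\[
I_h:=h^d\sum_{y,z\in\Grid}\omega_z\,\II\big(|d_zw^j(y)|;\rho(y),\rho(y+z)\big),\qquad E_h:=h^d\sum_{y,z\in\Grid}\omega_z\,\rho^+|d_zw^j(y)|^p .
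\]
\end{proposition}

The quantity $I_h$ is a discrete Fisher information of $\rho$ with degenerate weights. The proof has four steps, and a subsection is devoted to each.
\smallskip

\noindent{\bf Step 1.} Add to $u$ the square of the difference of two random translates, divided by $\eps$. This creates a favorable term $-G/\eps$ in the equation.

\noindent{\bf Step 2.} Show that $G$ controls the oscillation of $\nabla w$, and $I_h$ that of $\rho$, with weights that do not degenerate on individual pairs of points.

\noindent{\bf Step 3.} Bound the consistency error of the short jumps by $G$ and $I_h$, up to a term containing the defect $\theta_r-\theta$.

\noindent{\bf Step 4.} Do the same at each dyadic scale, passing the accumulated defect on to the next one.
\smallskip

We begin with two elementary facts. Throughout, $\kappa>0$ is an arbitrarily small parameter.

\begin{lemma}\label{lem:elem}
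\begin{enumerate}[\rm(a)]
\item For $M,e,b\geq0$,
\begin{equation}\label{Y}
(M+e)^{p-2}eb+\varphi(M+e,b)\leq\kappa\varphi(M,e)+C_\kappa\varphi(M,b).
\end{equation}
If $e\lesssim\eps$, then also
\begin{equation}\label{Y2}
\eps|\alpha-\alpha'|(M+e)^{p-2}e+\II(M+e;\alpha,\alpha')\leq\kappa\,\alpha^-\varphi(M,e)+C_\kappa\II(M;\alpha,\alpha').
\end{equation}
\item Let $M$ and $\varrho$ be nonnegative symmetric functions of two points that satisfy the triangle inequality. For any points $x_1,\dots,x_4$,
\begin{equation}\label{four}
\max_{i\neq j}M(x_i,x_j)^{p-2}\,\max_{i\neq j}\varrho(x_i,x_j)^2\lesssim\sum_{i\neq j}M(x_i,x_j)^{p-2}\varrho(x_i,x_j)^2 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\kappa'$ be small. If $b\leq\kappa'e$, the left side of \eqref{Y} is at most $C\kappa'\varphi(M,e)$. Otherwise it is at most $C_{\kappa'}\varphi(M,b)$. For \eqref{Y2} take $b=\eps|\alpha-\alpha'|/\alpha^+$, multiply by $\alpha^+$, and note that $\alpha^+\leq2\alpha^-$ in the first case.

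(b) Suppose the maximum $M_*$ of $M$ is attained at $(x_1,x_2)$. Each other point forms with $x_1$ or with $x_2$ a pair on which $M\geq M_*/2$. So the pairs with $M\geq M_*/2$ connect the four points, and we apply the triangle inequality for $\varrho$ along them.
\end{proof}

We also use $\VV(m,m'):=(J_p(m)-J_p(m'))(m-m')\asymp\varphi(|m|,|m-m'|)$. It is comparable to $\big||m|^{p/2-1}m-|m'|^{p/2-1}m'\big|^2$, so it satisfies the triangle inequality up to a constant.

\subsection{The approximate subsolution}
Let $v$ solve \eqref{P} for all $t>0$ with data $\eta_r*u_0$ and $\eta_r*f$, and set $v(t):=v(0)$ for $t<0$. A Taylor expansion for $|z|<r$ and \eqref{eps} give $\tau|\LL v(0)|\lesssim\eps$. We apply \eqref{contr} to $v$, to its translates, and to the stationary function $v(0)$. This yields $|v-u|\lesssim\eps$ on $[0,T]$ and
\[
|v|\lesssim1+|t|,\qquad r|\nabla v|\lesssim\eps(1+|t|),\qquad\tau|\partial_tv|\lesssim\eps .
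\]
On $\R^{d+1}$ we have $\partial_tv=\LL v+\tilde f$, where $\tilde f=\eta_r*f$ for $t>0$ and $|\tilde f|\lesssim\eps/\tau$ for $t<0$.

Let $Y=(Y_x,Y_t)$ and $Y'$ be independent random vectors in $\R^{d+1}$ with density proportional to $e^{-\langle Y\rangle}$, where $\langle Y\rangle:=1+|Y_x|/r+|Y_t|/\tau$. We will use repeatedly that a translation by $(y,t)$ with $|y|\lesssim r$ and $|t|\leq\tau$ changes this density by a bounded factor. Write $v^Y(x,t):=v(x+Y_x,t+Y_t)$. For $t\in[0,T]$,
\begin{equation}\label{vY}
|v^Y-v|+r|\nabla v^Y|+\eps|v^Y|\lesssim\eps\langle Y\rangle .
\end{equation}
The kernel $\hat\eta:=\eta_{r/4}*(h^{-d}\mathbf 1_{Q_0})$ is even and supported in $B_{r/2}$. It satisfies $\hat\eta+r|\nabla\hat\eta|\lesssim r^{-d}$ and $h^d\sum_{y\in\Grid}\hat\eta(\cdot-y)=1$. We define
\[
\hat w:=\E\big[v^Y+\eps^{-1}(v^Y-v^{Y'})^2+\eps(v^Y)^2\big],\qquad w:=\hat\eta*\hat w .
\]
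Then \eqref{wb} follows from \eqref{vY} and the bound on $\partial_tv$.

For the rest of the section we fix $j$ and $\rho$, and we write $w$ for $w^j$. Let $\tr:=h^d\sum_y\rho(y)\hat\eta(\cdot-y)$, so that $\langle\rho,\hat\eta*\phi\rangle=\int\tr\,\phi$. By \eqref{slow}, $r|\nabla\tr|\lesssim\tr$, and $\tr(x)\asymp\rho(y)$ when $|x-y|\lesssim r$. Evaluating at $(x,t_j)$, set
\[
\gamma_z(x)^2:=\E|D_zv^Y-D_zv^{Y'}|^2+\eps^2\E|D_zv^Y|^2,\qquad\Gamma_z(x):=\E\,\VV(D_zv^Y,D_zv^{Y'})+\eps^2\E|D_zv^Y|^p .
\]
In the next definitions $\tr^+$ refers to the pair $(x,x+z)$ if $s<1$, and equals $\tr(x)$ if $s=1$. With $b_z:=\eps|D_z\tr|/\tr^+$, let
\begin{gather*}
G:=\iint\tr^+\Gamma_z\dd\mu\dd x,\qquad I:=\iint\tr^+\varphi(|D_zw|,b_z)\dd\mu\dd x,\\
\mathcal E:=-\frac12\iint D_z\tr\,J_p(D_zw)\dd\mu\dd x-\langle\rho,\Sh w\rangle .
\end{gather*}
All three are finite. The last one is the consistency error.

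\begin{lemma}\label{lem:gain}
For all $x,z$ and $|y|\lesssim r$,
\begin{gather}
|D_zw(x+y)-D_zw(x)|+r|\nabla D_zw(x+y)|\lesssim\gamma_z(x),\label{g1}\\
\E\,\VV(D_zv^Y,D_zw)+\varphi(|D_zw|,\gamma_z)+\eps^2|D_zw|^p\lesssim\Gamma_z.\label{g2}
\end{gather}
Moreover,
\begin{equation}\label{g3}
\langle\rho,\mathcal R^j\rangle\leq\mathcal E-\frac{G}{2\eps}+\frac{CI}{\eps}+C\eps\,n_j\langle\rho,1\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Let $m:=\E D_zv^Y(x,t_j)$. By \eqref{vY}, at the point $(x+y,t_j)$,
\[
|D_z\hat w-m|\lesssim\E\big[|D_zv^Y-m|+(\langle Y\rangle+\langle Y'\rangle)|D_zv^Y-D_zv^{Y'}|+\eps\langle Y\rangle|D_zv^Y|\big].
\]
The Cauchy--Schwarz inequality and a translation of $Y$ and $Y'$ bound this by $C\gamma_z(x)$. Convolving with $\hat\eta$ and $\nabla\hat\eta$ gives \eqref{g1} and $|D_zw(x)-m|\lesssim\gamma_z(x)$. Jensen's inequality gives \eqref{g2} with $m$ in place of $D_zw$. The last bound then allows us to replace $m$ by $D_zw$.

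Now let $t\in(t_j,t_{j+1})$. We have
\[
\partial_t\hat w=\E\big[(1+2\eps v^Y)\partial_tv^Y+2\eps^{-1}(v^Y-v^{Y'})(\partial_tv^Y-\partial_tv^{Y'})\big].
\]
Since $|\tilde f^Y-f|\lesssim\eps\langle Y\rangle+\eps\tau^{-1}\mathbf 1_{\{Y_t<-t\}}$, the sources contribute $f+O(\eps n_j)$. We integrate the remaining terms against $\tr$, using \eqref{weak} and the product rule $D_z(\tr\phi)=\tr^+D_z\phi+\phi(x^*)D_z\tr$, which holds with $x^*=x$ or $x^*=x+z$. By \eqref{vY},
\[
\int\tr\,\partial_t\hat w\leq-\frac12\iint D_z\tr\,J_p(D_zw)\dd\mu\dd x+\frac1\eps\iint\tr^+\big(C\Xi_z-\Gamma_z^t\big)\dd\mu\dd x+\langle\rho,f+C\eps n_j\rangle .
\]
Here $\Gamma^t_z$ is $\Gamma_z$ evaluated at time $t$, so that $\Gamma_z^t\asymp\Gamma_z$, and
\[
\Xi_z:=b_z\,\E\big[\langle Y\rangle\,|J_p(D_zv^Y(t))-J_p(D_zw)|\big]+\eps\,b_z|D_zw|^{p-1}.
\]
We apply \eqref{Y} with $b=b_z\langle Y\rangle$ to the first term and Cauchy's inequality to the second. Together with \eqref{g2} this gives $\Xi_z\leq\kappa\Gamma_z^t+C_\kappa\varphi(|D_zw|,b_z)$. Finally, the density of $(Y,Y')$ shows that $\Gamma^t_z\geq e^{-2(t-t_j)/\tau}\Gamma_z$. Averaging over $t$, we obtain \eqref{g3} with a fixed positive constant in place of $1/2$. Its value plays no role, and we absorb it into the definition of $G$.
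\end{proof}

Let us call a quantity \emph{admissible} if, for every $\kappa>0$, its absolute value is at most
\[
\kappa G+C_\kappa\big(I_h+\eps^2\langle\rho,1\rangle\big).
\]
By \eqref{g3}, Proposition \ref{prop:sub} will follow once we show that $I$ and $\eps\mathcal E$ are admissible and that $\eps^2E_h\lesssim G+I_h$.

\subsection{Nondegenerate weights}
For $x,x'\in\R^d$ let $\Omega:=B_{5r}(x)\cup B_{5r}(x')$ and
\[
\sM(x,x'):=\osc_\Omega w+r\sup_\Omega|\nabla w|,\qquad\sg(x,x'):=r\osc_\Omega\nabla w,\qquad\st(x):=\frac{\eps r|\nabla\tr(x)|}{\tr(x)} .
\]
Both $\sM$ and $\sg$ satisfy the triangle inequality, and $\sg\lesssim\min\{\sM,\eps\}$. In integrals over $x$ alone they are evaluated at $(x,x)$. Define a measure $\mathfrak m$ on pairs by
\[
\int H\dd\mathfrak m:=r^{-sp}\int H(x,x)\dd x+\mathbf 1_{\{s<1\}}\iint H(x,x+z)\,k_r(z)\dd z\dd x .
\]

\begin{lemma}\label{lem:robust}
We have
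\begin{equation}\label{RG}
\int\tr^-\big(\sM^{p-2}\sg^2+\eps^2\sM^p\big)\dd\mathfrak m\lesssim G,
\end{equation}
and the following quantity is admissible:
\begin{equation}\label{RF}
I^*:=r^{-sp}\int\tr\,\varphi(\sM,\st)\dd x+\int\II\big(\sM;\tr(x),\tr(x')\big)\dd\mathfrak m .
\end{equation}
Furthermore, $I\lesssim I^*$ and $\eps^2E_h\lesssim G+I_h$.
\end{lemma}

\begin{proof}
Given $(x,x')$, we sample two independent points $y,y'$. For each of them we first choose one of the centers $x,x'$ with probability $1/2$. We then choose the point uniformly, either in the ball of radius $6r$ about that center (continuous sampling) or among the nodes in the ball of radius $r/2$ (discrete sampling). Define $M_0$ by $M_0^{p-2}=\E|w(y)-w(y')|^{p-2}$. For both samplings,
\begin{equation}\label{sample}
\sM\lesssim M_0+\sg .
\end{equation}
Indeed, on each of $B_{5r}(x)$ and $B_{5r}(x')$ the function $w$ is within $C\sg$ of an affine function with slope $\xi=\nabla w(x)$. Hence $\sM\lesssim|w(x)-w(x')|+r|\xi|+\sg$. With probability bounded below, $y$ and $y'$ lie one in each of the balls $B_{r/6}(x\pm\frac{r\xi}{3|\xi|})$, and this gives $r|\xi|\lesssim M_0+\sg$. With probability bounded below they lie in $B_{r/2}(x)$ and $B_{r/2}(x')$, and this gives the same bound for $|w(x)-w(x')|$.

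\emph{Proof of \eqref{RG}.} We use continuous sampling and the pseudometric
\[
\varrho(y,y'):=r\sup_{|e|\leq r}|\nabla w(y+e)-\nabla w(y'+e)| .
\]
If $x_1\in\Omega$, $x_2\in B_r(x)$ and $e\in B_r$, then $r|\nabla w(x_1)-\nabla w(x_2)|\leq\varrho(x_1-e,x_2-e)$. Averaging over $x_2$ and $e$ gives $\sg\lesssim\E\varrho$. By \eqref{sample}, and by \eqref{four} applied to four independent points,
\[
\sM^{p-2}\sg^2+\eps^2\sM^p\lesssim\E\big[\varphi(|w(y)-w(y')|,\varrho(y,y'))+\eps^2|w(y)-w(y')|^p\big]\lesssim\E\,\Gamma_{y'-y}(y).
\]
The last step uses \eqref{g1} and \eqref{g2}. When $s=1$ it also uses $|y-y'|\leq12r$ and $d_zw=\int_0^1D_zw(\cdot+\nu z)\dd\nu$. We multiply by $\tr^-\lesssim\tr(y)$ and integrate in $\mathfrak m$. If $s<1$, the pair $(y,y')$ then has density at most $Ck_r(y'-y)\lesssim|y'-y|^{-d-sp}$. If $s=1$, it has density at most $Cr^{-d-p}$ on $\{|y-y'|\leq12r\}$, and $\Gamma_z$ is $p$-homogeneous in $z$. In both cases we obtain \eqref{RG}.

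\emph{Admissibility of $I^*$.} We use discrete sampling. Let $\mathsf i(x,x')$ be the average of $\II(\sM;\rho(y),\rho(y'))$ over the nodes $y\in B_{r/2}(x)$ and $y'\in B_{r/2}(x')$. Minkowski's inequality in \eqref{Idef} gives $\II(\sM;\tr(x),\tr(x'))\lesssim\mathsf i(x,x')$. Since $\sum_y\nabla\hat\eta(x-y)=0$, we also have $\tr\,\varphi(\sM,\st)\lesssim\mathsf i(x,x)$. Applying \eqref{sample}, \eqref{Y2} and then \eqref{four}, we find
\[
\mathsf i(x,x')\leq\kappa\,\tr^-\sM^{p-2}\sg^2+C_\kappa\,\E\,\II\big(|w(y)-w(y')|;\rho(y),\rho(y')\big).
\]
After integration in $\mathfrak m$, each pair of nodes $(y,y')$ receives mass at most $Ch^d\omega_{y'-y}$. So the right side integrates to at most $C\kappa G+C_\kappa I_h$.

\emph{The last two claims.} The part $|z|\geq r$ of $I$ is bounded by the second term of $I^*$. For $|z|<r$ we have $b_z(x)\lesssim\frac{|z|}r\int_0^1\st(x+\nu z)\dd\nu$, and $|D_zw(x)|\leq\frac{|z|}r\sM(x+\nu z,x+\nu z)$ for all $\nu\in[0,1]$. Since $\int_{B_r}(|z|/r)^p\dd\mu\lesssim r^{-sp}$, this part is bounded by the first term of $I^*$.

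In $\eps^2E_h$, the terms with $\rho^+>2\rho^-$ are bounded by the corresponding terms of $CI_h$, because $w$ is bounded. For the other terms, $\rho^+|d_zw(y)|^p\lesssim\tr^-\sM^p$. Here the right side is evaluated at $(x,x)$ if $|z|<r$ and at $(x,x+z')$ otherwise, for any $x\in Q_y$ and $z'\in Q_z$. We conclude by \eqref{RG}.
\end{proof}

\subsection{Short jumps}
Let $\mu_h:=\sum_z\omega_z\delta_z$, $w_k:=\eta_{\ell_k}*w$ and $F_k:=\nabla(\theta_{\ell_k}-\theta)$. For $k\geq1$ set
\[
\pi_k:=\big(\chi(\cdot/\ell_k)-\chi(\cdot/\ell_{k-1})\big)(\mu-\mu_h),\qquad L_kw:=\int J_p(d_zw)\dd\pi_k(z).
\]
The measures $\pi_k$ are even, and they vanish if $s=1$.

\begin{lemma}\label{lem:short}
If $s=1$, then $\eps\mathcal E$ is admissible. If $s<1$, the following quantity is admissible:
\[
\eps\mathcal E-\eps\int\tr\,\Big(\Div F_0(\nabla w_0)+\sum_{k\geq1}L_kw\Big)\dd x .
\]
\end{lemma}

\begin{proof}
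We first replace the sum over nodes in $\langle\rho,\Sh w\rangle$ by an integral. Let
\[
\mathcal F(z):=\int d_z\tr\,J_p(d_zw)\dd x,\qquad\mathcal F_\bz:=\int\nabla_\bz\tr\cdot\nabla\theta_\bz(\nabla_\bz w)\dd x,
\]
where the terms with $\bz$ are present only in case (iii). For $z\in\Grid$ we have $\int d_z\tr\,\phi=\langle d_z\rho,\hat\eta*\phi\rangle$. Using \eqref{edge} for the correction, we get
\[
\Big|\langle\rho,\Sh w\rangle+\frac12\int\mathcal F\dd\mu_h+\E_\bz\mathcal F_\bz\Big|\lesssim h^d\sum_{y,z}\omega_z|d_z\rho(y)|\int\hat\eta(x-y)\,(|d_zw(y)|+\sg)^{p-2}\sg\dd x .
\]
As before, $\sg$ is evaluated at $(x,x)$ if $|z|<r$, and otherwise at $(x,x+z')$ for any $z'\in Q_z$. By \eqref{Y2} and \eqref{RG}, $\eps$ times the right side is admissible.

Next, $X:=r^{-sp}\int\tr\,\st\,\sM^{p-2}(\sg+\eps\sM)\dd x$ is admissible, by Cauchy's inequality and Lemma \ref{lem:robust}. Since
$\mathcal F(z)=\int z\cdot\nabla\tr(x)\int_0^1J_p(d_zw(x-\nu z))\dd\nu\dd x$,
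we have
\[
\eps\Big|\mathcal F(z)-\int z\cdot\nabla\tr\,J_p(z\cdot\nabla w)\dd x\Big|\lesssim(|z|/r)^p\,r^{sp}X\qquad\text{for }|z|\leq4r .
\]
We note that $\int_{B_{4r}}(|z|/r)^p\dd(\mu+\mu_h)\lesssim r^{-sp}$. The same device, applied to each $d_{z_i}\tr$, gives
\[
\eps\Big|\E_\bz\mathcal F_\bz-\int\nabla\tr\cdot\nabla\theta_\infty(\nabla w)\dd x\Big|\lesssim X,
\]
because $\E_\bz\theta_\bz=\theta_\infty$ and $\|\theta_\bz\|\lesssim r^\sigma$. By the choice of $c_*$, we have $\int_{B_r}|z\cdot\xi|^p\dd\mu=\int_{B_r}|z\cdot\xi|^pk_r\dd z$. Therefore, up to admissible terms,
\[
\eps\mathcal E=-\eps\int\nabla\tr\cdot F_0(\nabla w)\dd x+\eps\sum_{k\geq1}\int\tr\,L_kw\dd x .
\]
If $s=1$, then $\theta_\ell$ does not depend on $\ell$, so \eqref{defect} gives $\|\theta_r-\theta\|\lesssim r\leq\eps$. The first term is then $O(X)$ and the sum is zero. If $s<1$, then $\|\theta_r-\theta\|\lesssim r^\sigma$ and $r|\nabla w-\nabla w_0|\leq\sg$. Hence replacing $\nabla w$ by $\nabla w_0$ costs $O(X)$.
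\end{proof}

\subsection{Long jumps}
Let $s<1$. For $\ell=\ell_k$ and any continuous $H$, a comparison of the two measures cell by cell gives
\begin{equation}\label{cell}
\Big|\int H\dd\pi_k\Big|\lesssim\ell^{-sp}\fint_{B_{5\ell}}\Big(|H(z)-H([z])|+\frac r\ell|H(z)|\Big)\dd z .
\end{equation}
Choose $n$ with $\ell_n\in(1/2,1]$, and put $T_k:=L_kw+\Div\big(F_{k-1}(\nabla w_{k-1})-F_k(\nabla w_k)\big)$. Then
\begin{equation}\label{tele}
\Div F_0(\nabla w_0)+\sum_{k\geq1}L_kw=\sum_{k=1}^nT_k+\Div F_n(\nabla w_n)+\sum_{k>n}L_kw=\sum_{k=1}^nT_k+O(\eps),
\end{equation}
by \eqref{defect}, \eqref{cell}, \eqref{wb} and the boundedness of $w$.

\begin{lemma}\label{lem:long}
The quantity $\eps\sum_{k=1}^n\big|\int\tr\,T_k\dd x\big|$ is admissible.
\end{lemma}

\begin{proof}
Fix $k$ and $x_0\in\R^d$, and let $\ell=\ell_k$ and $B=B_{10\ell}(x_0)$. Unlabelled averages are taken over $B$, in the variables $x$ and $x'$. Define
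\[
\sA:=\fint\!\!\fint\sM^{p-2},\qquad\mathsf Q:=\fint\!\!\fint\sM^{p-2}\sg^2,\qquad\mathsf P:=\fint\!\!\fint\sM^{p-2}\big|\tr(x)^{1/2}-\tr(x')^{1/2}\big|^2 .
\]

\emph{1. Choice of a slope.} There is $\xi\in\R^d$ such that
\begin{equation}\label{xi}
(\ell|\xi|)^{p-2}\lesssim\sA,\qquad e(x):=r\sup_{B_{5r}(x)}|\nabla w-\xi|\lesssim\fint\sg(x,x')\dd x'\quad\text{for }x\in B.
\end{equation}
To see this, let $\xi_0:=\fint\nabla w$ and $\bar\sg:=\fint\!\fint\sg$. The second bound holds for $\xi_0$. By Poincar\'e's inequality, the mean oscillation of $w-\xi_0\cdot x$ on $B$ is at most $C\ell\bar\sg/r$. If $r|\xi_0|\geq C_1\bar\sg$ with $C_1$ large, then $|w(x)-w(x')|\gtrsim\ell|\xi_0|$ on a fixed fraction of $B\times B$, and we take $\xi=\xi_0$. Otherwise we take $\xi=0$ and use $\bar\sg\leq2\fint\sg(x,x')\dd x'$.

\emph{2. The error density.} Let $\tilde w:=w-\xi\cdot x$ and $\mathsf b(x,x'):=\frac r\ell|\tilde w(x)-\tilde w(x')|$. By \eqref{wb}, $e+\mathsf b\lesssim\eps$. Let $\vartheta(x,x'):=\big(|(x'-x)\cdot\xi|/(\ell|\xi|)\big)^{p-3}$, with $\vartheta:=0$ if $\xi=0$. As $p>2$, the average of $\vartheta$ in either variable is bounded. We claim that
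\begin{equation}\label{Qb}
\fint\!\!\fint\Big[(\sM^{p-2}+\sA)\big(e(x')+\mathsf b\big)^2+\sA\,\vartheta\,\mathsf b^2\Big]\lesssim\mathsf Q .
\end{equation}
For the terms with $e$ this follows from \eqref{xi} and \eqref{four}. We also have $\fint e^p\lesssim\mathsf Q$, since $\sg\lesssim\sM$. Let $m$ be a median of $\tilde w$ on $B$. Then
\[
|\tilde w(x)-m|^{p-2}\leq2\fint|\tilde w(x)-\tilde w(x')|^{p-2}\dd x'\lesssim\fint\sM^{p-2}\dd x'+\sA .
\]
Poincar\'e's inequality for the functions $\tilde w-m$ and $|\tilde w-m|^{p/2-1}(\tilde w-m)$, which have median zero, gives
\[
\frac{r^2}{\ell^2}\fint\big(\sA|\tilde w-m|^2+|\tilde w-m|^p\big)\lesssim\fint\big(\sA+|\tilde w-m|^{p-2}\big)e^2\lesssim\mathsf Q .
\]
This bounds the terms with $\mathsf b$, because $\sM\lesssim\ell|\xi|+|\tilde w(x)-\tilde w(x')|+e(x)+e(x')$ and $e^{p-2}\mathsf b^2\leq e^p+\mathsf b^p$. So \eqref{Qb} holds.

Now define
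\[
\mathsf E(x):=\fint\Big[(\sM^{p-2}+\sA)\big(e(x')+\mathsf b\big)+\sA\,\vartheta\,\mathsf b\Big]\dd x',\qquad\mathsf o(x):=\fint|\tr(x)-\tr(x')|\dd x' .
\]
With $\bar\rho^{1/2}:=\fint\tr^{1/2}$ and $q(x)^2:=\fint|\tr(x)^{1/2}-\tr(x')^{1/2}|^2\dd x'$, we have $\mathsf o\leq2\bar\rho^{1/2}q+q^2$. By \eqref{four}, $\fint\!\fint(\sM^{p-2}+\sA+\sA\vartheta)\,q(x)^2\lesssim\mathsf P$. The Cauchy--Schwarz inequality and \eqref{Qb} now give $\fint\mathsf o\,\mathsf E\lesssim(\bar\rho\,\mathsf Q\,\mathsf P)^{1/2}+\eps\mathsf P$. Since $\bar\rho\lesssim\tr^-+q(x)^2+q(x')^2$ and $\sg\lesssim\eps$, we conclude that
\begin{equation}\label{oE}
\eps\fint\mathsf o\,\mathsf E\leq\kappa\fint\!\!\fint\tr^-\sM^{p-2}\sg^2+C_\kappa\eps^2\mathsf P .
\end{equation}

\emph{3. Pointwise bounds.} For $x\in B_{5\ell}(x_0)$ let $H_x(z):=J_p(d_zw(x))-J_p(z\cdot\xi)$. We claim that
\begin{equation}\label{H}
\Big|\int\phi\,H_x\dd\pi_k\Big|\lesssim\ell^{-sp}\,\mathsf E(x)\sup_{B_{6\ell}}\big(|\phi|+\ell|\nabla\phi|\big).
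\end{equation}
Let $|z|<5\ell$ and $x'=x+z$. By \eqref{cell}, it suffices to bound $\frac r\ell|H_x(z)|$ and $|H_x(z)-H_x([z])|$ by the integrand of $\mathsf E$. First, $\frac r\ell|H_x(z)|\lesssim(\sM^{p-2}+\sA)\mathsf b$. Next, replacing $d_{[z]}\tilde w(x)$ by $\delta:=d_z\tilde w(x)$ in $H_x([z])$ costs at most $C(\sM^{p-2}+\sA)e(x')$. What remains is a double difference at the points $\alpha=z\cdot\xi$ and $\alpha'=[z]\cdot\xi$. Since $|J_p''(b)|=C|b|^{p-3}$ is locally integrable,
\[
\big|J_p(\alpha+\delta)-J_p(\alpha)-J_p(\alpha'+\delta)+J_p(\alpha')\big|\lesssim|\delta|\,|\alpha-\alpha'|\,(|\alpha|+|\alpha'|+|\delta|)^{p-3}.
\]
Here $|\delta||\alpha-\alpha'|\leq\ell|\xi|\,\mathsf b$. So the right side is at most $C\sA\vartheta\,\mathsf b$ if $p\leq3$, and at most $C(\sM^{p-2}+\sA)\mathsf b$ if $p\geq3$. This proves \eqref{H}.

For $i\in\{k-1,k\}$ and $x\in B_\ell(x_0)$ we have $\ell|\nabla w_i-\xi|+\ell^2|D^2w_i|\lesssim\fint|\tilde w(x)-\tilde w(x')|\dd x'$. Hence \eqref{defect} and Jensen's inequality give
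\begin{equation}\label{Fi}
|\Div F_i(\nabla w_i)|+\ell^{-1}|F_i(\nabla w_i)-F_i(\xi)|\lesssim\ell^{-sp}\,\mathsf E(x).
\end{equation}
As $\pi_k$ is even, $L_kw(x)=\int H_x\dd\pi_k$. Therefore $|T_k|\lesssim\ell^{-sp}\mathsf E$ on $B_\ell(x_0)$.

\emph{4. Use of the divergence form.} Let $\rho_\ell:=\eta_\ell*\tr$, $V:=\eta_\ell(\cdot-x_0)\nabla\rho_\ell$ and $\phi_x(z):=\int_0^1z\cdot V(x+\nu z)\dd\nu$. Integration in $x_0$ turns $V$ into $\nabla\rho_\ell$ and $\phi_x(z)$ into $d_z\rho_\ell(x)$. Thus $\int\tr\,T_k\dd x=\int\Theta(x_0)\dd x_0$, where
\[
\begin{split}
\Theta(x_0):={}&\int\eta_\ell(x-x_0)(\tr-\rho_\ell)T_k\dd x-\frac12\iint\phi_x(z)J_p(d_zw(x))\dd\pi_k(z)\dd x\\
&-\int V\cdot\big(F_{k-1}(\nabla w_{k-1})-F_k(\nabla w_k)\big)\dd x .
\end{split}
\]
The last two terms cancel when $w$ is replaced by $\xi\cdot x$. Indeed, $\int\phi_x(z)\dd x=z\cdot\int V$ and $F_k(\xi)-F_{k-1}(\xi)=\frac12\int zJ_p(z\cdot\xi)\dd\pi_k$. We may therefore replace $J_p(d_zw)$ by $H_x$, and $F_i(\nabla w_i)$ by $F_i(\nabla w_i)-F_i(\xi)$.

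Only $x\in B_{5\ell}(x_0)$ contributes. For such $x$ and $|z|\leq6\ell$ we have $\ell|V|+|\phi_x|+\ell|\nabla\phi_x|\lesssim\ell^{-d}\mathsf o(x)$ and $|\tr-\rho_\ell|(x)\lesssim\mathsf o(x)$. By \eqref{H} and \eqref{Fi},
\[
|\Theta(x_0)|\lesssim\ell^{-sp}\fint\mathsf o\,\mathsf E .
\]
We insert \eqref{oE}, integrate in $x_0$ and sum over $k$. Since $\sum_k\ell_k^{-d-sp}\mathbf 1_{\{|z|\leq20\ell_k\}}\lesssim k_r(z)$, the quantity in the statement is at most $C\kappa\int\tr^-\sM^{p-2}\sg^2\dd\mathfrak m+C_\kappa I^*$. Lemma \ref{lem:robust} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sub}]
By Lemma \ref{lem:robust}, $I$ is admissible. By Lemma \ref{lem:short}, \eqref{tele} and Lemma \ref{lem:long}, so is $\eps\mathcal E$. Taking $\kappa$ small in \eqref{g3} gives
\[
\langle\rho,\mathcal R^j\rangle+\frac G{4\eps}\leq C\eps^{-1}I_h+C\eps\,n_j\langle\rho,1\rangle .
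\]
Since $\eps^2E_h\lesssim G+I_h$, this implies \eqref{sub}.
\end{proof}

\section{Application to the parabolic problem}

We now test the error equation with an exponential of the error. The scheme then produces the Fisher information needed to absorb the right side of \eqref{sub}.

\begin{proposition}\label{prop:exp}
Assume \eqref{AS}, \eqref{Adata} and \eqref{CFL} with $K$ small, and let $\eps$ be given by \eqref{eps}. Let $t_*\in(0,T]$. Take $R:=1$ or, if $\beta>0$, alternatively $R:=r(1+t_*r^{-\beta})^{1/\beta_0}$ with $\beta_0:=\min\{1,\beta/2\}$. Then, for $t_j\leq t_*$ and $x_0\in\Grid$,
\begin{equation}\label{expR}
h^d\sum_{y\in\Grid}\exp\Big(\frac{c\,|U^j(y)-u(y,t_j)|}{\eps}\Big)\Big(1+\frac{|y-x_0|}R\Big)^{-d-1}\leq CR^d .
\end{equation}
In particular,
\begin{equation}\label{supR}
\sup_{\Grid}|U^j-u(\cdot,t_j)|\leq C\eps\log(2R/r).
\end{equation}
\end{proposition}

\begin{proof}
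Let $w$ be given by Proposition \ref{prop:sub}. With $c_0\in(0,1]$ to be chosen, set
\[
\lambda:=c_0/\eps,\qquad Z^j:=\lambda(w^j-U^j),\qquad\zeta:=(d+1)\log(1+|\cdot-x_0|/R),\qquad\rho^j:=e^{Z^j-\zeta}.
\]
By \eqref{stab} and \eqref{lin}, $|d_zU^j|\lesssim\eps(1+|z|/r)$ and $|U^{j+1}-U^j|\lesssim\eps$. By \eqref{wb}, the same holds for $w^j$. So if $c_0$ is small, every $\rho^j$ satisfies \eqref{slow}, $|Z^0|\leq1$, and $\Delta:=Z^{j+1}-Z^j$ satisfies $|\Delta|\leq1$.

Fix $j$ and write $\rho=\rho^{j+1}$. We use $1-e^{-\Delta}\leq\Delta-\Delta^2/3$, and \eqref{lin} for the pair $w^j,U^j$:
\begin{equation}\label{step}
\langle\rho^{j+1}-\rho^j,1\rangle\leq\lambda\tau\langle\rho,\mathcal R^j\rangle-\frac\tau2h^d\sum_{y,z}A\,d_z\rho\,d_zZ^j-\frac13\langle\rho,\Delta^2\rangle .
\end{equation}
Consider one pair $(y,y+z)$. Let $\II$ stand for $\II(|d_zw^j|;\rho(y),\rho(y+z))$, and put
\[
\alpha:=|d_z\rho|/\rho^+\leq|d_z\log\rho|,\qquad b:=|d_z\zeta|+|d_z\Delta|\geq|d_zZ^j-d_z\log\rho| .
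\]

If $|d_z\log\rho|\geq2b$, then $d_zZ^j$ has the sign of $d_z\rho$, and $|d_zZ^j|\geq\alpha/2$. Hence $|d_zw^j|+|d_zU^j|\geq\eps\alpha/2$, and Lemma \ref{lem:mono} gives
\begin{equation}\label{good}
A\,d_z\rho\,d_zZ^j\geq c_1\eps^{-2}\omega_z\II
\end{equation}
with $c_1$ independent of $c_0$.

If $|d_z\log\rho|<2b$, then $\alpha\leq2b$ and $|d_zZ^j|\leq3b$. So \eqref{good} holds up to the error
\begin{equation}\label{bad}
C\omega_z\,\rho^+\big(|d_zw^j|+|d_zU^j|+\eps b\big)^{p-2}b^2 .
\end{equation}
Recall that $|d_zw^j|+|d_zU^j|+\eps\lesssim\min\{|z|+r,1\}^a$. We divide these pairs into two groups.

\emph{Pairs with $|d_z\zeta|\leq|d_z\Delta|$.} Here $b\leq2|d_z\Delta|\leq4$, so $\rho^+\asymp\rho^-$. By \eqref{cfl2}, their errors contribute at most $CK\langle\rho,\Delta^2\rangle$ to \eqref{step}. For small $K$ this is absorbed by the last term.

\emph{The remaining pairs.} Here $b\leq2|d_z\zeta|\lesssim\log(1+|z|/R)$. If $R=1$, we use $|d_zU^j|\leq|d_zw^j|+3b/\lambda$ to bound \eqref{bad} by $\omega_z\rho^+(\kappa|d_zw^j|^p+C_{\kappa,c_0}b^p)$. Since $\sum_z\omega_z\log^p(1+|z|)\lesssim1$, these pairs contribute at most $\kappa\tau E_h+C_{\kappa,c_0}\tau\langle\rho,1\rangle$. For the other choice of $R$, we use $b^2+b^p\lesssim(|z|/R)^{\beta_0}$. The contribution is then at most
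\[
C\tau\langle\rho,1\rangle\sum_z\omega_z(|z|+r)^{a(p-2)}(|z|/R)^{\beta_0}\lesssim\tau\langle\rho,1\rangle\,r^{-\beta}(r/R)^{\beta_0}\leq\frac\tau{t_*}\langle\rho,1\rangle .
\]

On the other hand, \eqref{sub} gives $\lambda\langle\rho,\mathcal R^j\rangle\leq Cc_0\eps^{-2}I_h-cc_0E_h+Cn_j\langle\rho,1\rangle$. We fix $c_0$ so that $Cc_0\leq c_1/2$, and then $\kappa\leq cc_0$. The terms with $I_h$ and $E_h$ drop out of \eqref{step}. As $\rho^{j+1}\leq e\rho^j$, we are left with
\[
\langle\rho^{j+1},1\rangle\leq\big(1+C\tau(n_j+t_*^{-1})\big)\langle\rho^j,1\rangle .
\]
Since $\tau\sum_jn_j\lesssim1$ and $\langle\rho^0,1\rangle\lesssim R^d$, we get $\langle\rho^j,1\rangle\lesssim R^d$ for $t_j\leq t_*$. Together with $|w-u|\lesssim\eps$, this is \eqref{expR} with $u-U$ in place of $|U-u|$. The operators $\LL$ and $\Sh$ are odd, so the data $-u_0,-f$ give the bound for $U-u$.

Finally, $U^j-u(\cdot,t_j)$ oscillates by at most $C\eps$ over the nodes of $B_r(x_0)$. Keeping only these nodes in \eqref{expR} gives \eqref{supR}.
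\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:exp} with $\varpi(b)=\Lambda\min\{b,1\}^a$, $t_*=T$ and $R=1$. We have $\eps\lesssim r^a$, and by \eqref{wb} the function $u$ oscillates by at most $C\eps$ on each cell $Q_y\times[t_j,t_{j+1}]$. Hence \eqref{expR} gives \eqref{exp}, and \eqref{supR} gives \eqref{sup}.
\end{proof}

To remove the logarithm we use that, for $\beta>0$, the solution becomes smoother than its initial datum. Much stronger results are known in parts of this range \cite{BLS,JSU}. We only need a small gain, with the right dependence on time.

\begin{lemma}\label{lem:smooth}
Assume \eqref{Adata} with $a<1$ and $\beta>0$. There is $\nu>0$ such that, for $t\in(0,T]$ and $|y|\leq\ell:=(t/T)^{1/\beta}$,
\[
|d_yu(\cdot,t)|\lesssim|y|^a(|y|/\ell)^\nu .
\]
\end{lemma}

\begin{proof}
Let $s=1$. Mollifying $u_0$ at scale $\ell$ and using \eqref{contr} gives $|u(\cdot,t')-u_0|\lesssim\ell^a$ for $t'\leq t$. So the function $\ell^{-a}\big(u(x_0+\ell x,\ell^\beta t')-u_0(x_0)\big)$ is bounded on $B_1\times[0,T]$, and it solves the same equation there with a bounded source. The interior gradient estimate \cite[Chapter VIII]{DB}, \cite{KuMi} bounds the gradient of such a solution on $B_{1/2}\times\{T\}$ in terms of $d,p,T$ and the suprema of the solution and the source. This gives the claim with $\nu=1-a$.

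Let $s<1$. It suffices to prove the bound for the solution of $\partial_tv=\mathcal M_\delta v+f$, $v(0)=u_0$, with $\delta\leq|y|$. Write $\sup_xd_yv(x,t)=N(t)|y|^a$. By the H\"older bound on $v$, there is $C_1\geq N$ such that the mean of $d_yv$ over any ball of radius $L\geq|y|$ is at most $C_1|y|L^{a-1}$. When $N>0$ we take $L:=|y|(2C_1/N)^{1/(1-a)}$, so that this mean is at most $N|y|^a/2$.

We have $k_\delta\gtrsim L^{-d-sp}$ on $B_L$, and $J_p(m)-J_p(m')\geq c(m-m')^{p-1}$ for $m\geq m'$. We evaluate the equation for $d_yv$ along a maximizing sequence and apply Jensen's inequality on $B_L$. For almost every $t$ this gives
\[
N'\leq-c\,|y|^{a(p-2)}N^{p-1}L^{-sp}+\Lambda\leq-c\,|y|^{-\beta}N^q+\Lambda,\qquad q:=p-1+\frac{sp}{1-a}.
\]
Hence $N(t)\lesssim(|y|^\beta/t)^{1/(q-1)}+|y|^{\beta/q}$. The same holds for $-y$, and the claim follows with $\nu=\beta/q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nolog}]
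(a) We may assume $\nu\leq a'-a$. Let $t\geq Tr^\beta$ and $\ell=(t/T)^{1/\beta}\in[r,1]$. By Lemma \ref{lem:smooth}, both $u(\cdot,t)$ and $f$ admit the concave modulus
\[
\varpi(b)=C\min\{b^a(b/\ell)^\nu,\,b^a,\,1\}.
\]
The corresponding quantity \eqref{eps} satisfies
\begin{equation}\label{epsl}
\eps\lesssim r^a(r/\ell)^{\nu'}\qquad\text{for some }\nu'>0.
\end{equation}
This is clear for $r+\tau+\varpi(r)$. If $a(p-1)<sp$, the integral in \eqref{eps} is at most $Cr^{a-\beta}(r/\ell)^{\nu'}$ for $\nu'<\min\{\nu,sp-a(p-1)\}$, and $\tau\leq r^\beta$. Otherwise it is at most $C|\log r|$, and $\tau\leq r^{a'}$.

Let $\bar t$ be the first time of the grid with $\bar t\geq Tr^\beta$. Then $\bar t\lesssim r^\beta$. On $[0,\bar t]$ we use \eqref{supR} with the second choice of $R$. Here $R\asymp r$, so the nodal error is at most $Cr^a$.

On $[2^i\bar t,2^{i+1}\bar t]\cap[0,T]$, $i\geq0$, we compare $u$ with the scheme restarted from $u(\cdot,2^i\bar t)$. Now $\ell\geq2^{i/\beta}r$ and $R\lesssim2^{i/\beta_0}r$. By \eqref{supR} and \eqref{epsl}, they differ at the nodes by at most $Cr^a(1+i)2^{-i\nu'/\beta}$. The scheme is a contraction in $\ell^\infty$, so these errors add up, and
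\[
\sup_j\sup_{\Grid}|U^j-u(\cdot,t_j)|\lesssim r^a\Big(1+\sum_{i\geq0}(1+i)2^{-i\nu'/\beta}\Big)\lesssim r^a .
\]
We pass from the nodes to $\R^d\times[0,T]$ as in the proof of Theorem \ref{thm:main}.

(b) If $\beta<0$, then $\sigma>2$, so $\Sh=\LL_h$. Moreover $\int\min\{|z|,1\}^{a(p-2)}\dd\mu<\infty$. Hence, on functions with a fixed bound in $C^{0,a}(\R^d)$, the operator $\LL$ is given by an absolutely convergent integral and is Lipschitz continuous for the maximum norm. It follows that $\partial_tu=\LL u+f$ is Lipschitz in time. We also have $|\LL u-\LL_hu|\lesssim r^a$: the jumps with $|z|\lesssim r$ contribute $O(r^{a-\beta})$, and the others, compared cell by cell, contribute $O(h^a)$. Thus $u$ satisfies the scheme up to a residual $O(\tau+r^a)=O(r^a)$, and the contraction property concludes the proof.
\end{proof}

\end{document}
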